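\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Cohomology Free Vector Fields on Solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold homotopy equivalent to $G/\Gamma$, where $\Gamma$
is a lattice in a simply connected completely solvable Lie group $G$. Suppose
$M$ carries a cohomology free vector field $X$, not assumed homogeneous. We show
that $M$ is a torus and $X$ is smoothly conjugate to a constant Diophantine
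field. This proves the conjectures of Greenfield--Wallach and Katok for these
manifolds. We also prove them for every compact solvmanifold whose fundamental
group has exponential growth.

Both results come from a restriction on the fundamental group of an arbitrary
closed manifold with a cohomology free vector field.
\end{abstract}

\maketitle

\section{{\bf Introduction}}
\label{section:introduction}

Let $X$ be a smooth vector field on a closed connected manifold $M$. One calls
$X$ \emph{cohomology free} if every $g\in C^\infty(M)$ can be written as $Xu+c$,
with $u$ smooth and $c$ constant. A constant field on a torus is cohomology free
exactly when it is Diophantine, and Katok conjectured that there are no other
examples up to smooth conjugacy \cite{Ka}. Greenfield and Wallach had made the
same conjecture for globally hypoelliptic vector fields \cite{GW}, and the two
conjectures are equivalent \cite{CC,Fo}. We study the restrictions that such a
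field places on $\pi_1(M)$. For solvmanifolds, that is, compact homogeneous
spaces of connected solvable Lie groups, the outcome is the following.

\begin{corollary}
\label{corollary:solv}
Let $M$ be a closed manifold homotopy equivalent to a solvmanifold $S$.
\begin{enumerate}
\item If $\pi_1(S)$ has exponential growth, then $M$ carries no cohomology free
vector field.
\item If $S=G/\Gamma$, where $\Gamma$ is a lattice in a simply connected
completely solvable Lie group $G$, then every cohomology free vector field on $M$
is smoothly conjugate to a constant Diophantine field on a torus.
\end{enumerate}
\end{corollary}

Here $G$ is completely solvable if it is solvable and $\Ad(G)$ is
triangularizable over $\R$. Theorem \ref{theorem:main}, from which the corollary
follows, makes no assumption on $M$. It says that the characters occurring in
the conjugation action of $\pi_1(M)$ on the first cohomology of its commutator
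subgroup are all nontrivial and of finite order. In particular, every quotient
of $\pi_1(M)$ with nilpotent commutator subgroup is virtually nilpotent.

The conjectures are known for tori \cite{CC} and for orientable manifolds of
dimension at most three \cite{GW,Fo,Ko,Mat}. F.~and J.~Rodriguez Hertz showed
that a cohomology free flow always fibers over a linear flow on a torus of
dimension $b_1(M)$ \cite{RH}, and we use this throughout. The two results closest
to ours are those of Flaminio, Forni and Rodriguez Hertz \cite{FFR} and of
Sandfeldt \cite{S}. The first allows any finite volume homogeneous space, but
requires the flow to be homogeneous. The second allows any flow, but requires the
space to be a nilmanifold. On a solvmanifold of exponential growth, \cite{FFR}
uses the uniformly expanded foliation of a homogeneous flow, and a general flow
need not have one. We replace it by a continuous equivariant map from the
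universal cover to an affine line.

We do not settle the conjectures for every solvmanifold. The ones left over are
those whose fundamental group is virtually nilpotent but not nilpotent. The
obstacle is that we do not know whether a cohomology free field stays cohomology
free on finite covers. In section \ref{section:examples} we show that this is the
only obstacle, and give applications to diffeomorphisms and to higher cohomology.

\section{{\bf Preliminaries}}
\label{section:preliminaries}

Throughout, $X$ is a cohomology free vector field on a closed connected manifold
$M$ of dimension $d\geq1$. We write $\Gamma=\pi_1(M)$ and
$\Gamma'=[\Gamma,\Gamma]$. The flow of $X$ and its lifts to covers are denoted
$\phi_t$. We fix a Riemannian metric in which $|X|\leq1$, and write $\|\cdot\|_k$
for the $C^k$ norm.

We first recall the standard consequences of the definition. Let $m$ be a smooth
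positive density and write $\operatorname{div}_mX=Xu+c$. The divergence of $X$
with respect to $e^{-u}m$ is the constant $c$, which vanishes because the total
mass is preserved. So there is an invariant probability measure $\mu$ with smooth
positive density. If $g=Xu+c$, then $c=\mu(g)$ and
\begin{equation}
\label{eq:integral}
\int_0^Tg(\phi_tx)\,dt-T\mu(g)=u(\phi_Tx)-u(x).
\end{equation}
Thus the flow is uniquely ergodic and minimal.

\begin{lemma}
\label{lemma:estimate}
There are $k\geq1$ and $C_0>0$ such that, for all smooth $g:M\to\C$, all
$x,y\in M$ and all $T>0$,
\begin{gather}
\Big|\int_0^Tg(\phi_tx)\,dt-T\mu(g)\Big|\leq C_0\|g\|_k,\label{eq:one}\\
\Big|\int_0^T\big(g(\phi_tx)-g(\phi_ty)\big)\,dt\Big|
\leq C_0\|g\|_k\big(d(x,y)+d(\phi_Tx,\phi_Ty)\big).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
On the Fr\'echet space of smooth functions of $\mu$-mean zero, $X$ is continuous
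and onto. It is injective by minimality. By the open mapping theorem, the mean
zero solution of $Xu=g-\mu(g)$ satisfies $\|u\|_1\leq C\|g\|_k$ for some fixed
$k$ and $C$. Now apply \eqref{eq:integral}.
\end{proof}

The next lemma is from \cite{RH}. We include the short proof, which does not
need $M$ to be orientable. Put $b=b_1(M)$.

\begin{lemma}
\label{lemma:albanese}
There are a smooth fiber bundle $p:M\to\T^b$ with connected fiber and a vector
$\alpha\in\R^b$ such that $p(\phi_tx)=p(x)+t\alpha$. The map $p$ identifies
$H_1(M,\Z)$ modulo torsion with $\Z^b$, and $\alpha$ lies in no proper rational
subspace. The group $\Gamma'$ is finitely generated.
\end{lemma}

\begin{proof}
Represent a basis of $H^1(M,\Z)$ by closed forms $\eta_1,\dots,\eta_b$. After
subtracting exact forms we may assume that each $\eta_i(X)$ is a constant
$\alpha_i$. Integrating the $\eta_i$ defines $p$. If $n\in\Z^b$ and
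$\langle n,\alpha\rangle=0$, then $\langle n,p\rangle:M\to\R/\Z$ is invariant
under the flow, hence constant, so $n=0$. Therefore the linear flow on $\T^b$ is
minimal and $p$ is onto. The set of critical points of $p$ is closed and
invariant. By Sard's theorem it is not all of $M$, so it is empty and $p$ is a
fiber bundle. As $p_*:\Gamma\to\Z^b$ is onto, the fiber is a closed connected
manifold with fundamental group $\ker p_*$. This group is finitely generated and
contains $\Gamma'$ with finite index.
\end{proof}

If $\chi:\Gamma\to\C^\times$ is a character, then $\log|\chi|$ factors through
$\Z^b$ and so extends to a linear functional $\ell_\chi$ on $\R^b$.

\begin{lemma}
\label{lemma:units}
Let $E$ be a number field and $\chi$ a homomorphism from $\Gamma$ to the units of
its ring of integers. If $\ell_{\sigma\chi}(\alpha)=0$ for every embedding
$\sigma:E\to\C$, then $\chi$ has finite image.
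\end{lemma}

\begin{proof}
Let $L=(\ell_{\sigma\chi})_\sigma:\R^b\to\R^{[E:\Q]}$. Only finitely many
integers of $E$ have all their conjugates in a given bounded set, so $L(\Z^b)$ is
discrete. Its rank is therefore the dimension of $L(\R^b)$, and so $\ker L$ is
spanned by integer vectors. Since $\alpha\in\ker L$, Lemma \ref{lemma:albanese}
gives $L=0$. All conjugates of all $\chi(\gamma)$ then have modulus one, and the
same finiteness statement shows that $\chi(\Gamma)$ is finite.
\end{proof}

Our main theorem is stated in terms of the following notion.

\begin{defn}
A character $\chi:Q\to\C^\times$ is a weight of the group $Q$ if there is a
nonzero homomorphism $c:Q'\to\C$ with
$c(\gamma\delta\gamma^{-1})=\chi(\gamma)c(\delta)$ for all $\gamma\in Q$ and
$\delta\in Q'$.
\end{defn}

The group $Q$ acts on $\Hom(Q',\C)$ through its abelianization. So if $Q'$ is
finitely generated, this space is the sum of the generalized eigenspaces
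belonging to the weights. A weight of a quotient of $Q$ pulls back to a weight
of $Q$.

\section{{\bf Main Theorem and Proof}}
\label{section:maintheorem}

\begin{theorem}
\label{theorem:main}
Let $M$ be a closed connected manifold with a cohomology free vector field. Then
every weight of $\pi_1(M)$ has finite image, and the trivial character is not a
weight.
\end{theorem}

\noindent
We derive the consequences first.

\begin{corollary}
\label{corollary:quotients}
Let $Q$ be a quotient of $\pi_1(M)$.
\begin{enumerate}
\item If $Q'$ is nilpotent, then $Q$ is virtually nilpotent.
\item If $Q$ is torsion free and nilpotent, or more generally is a discrete
subgroup of a simply connected completely solvable Lie group, then $Q$ is
abelian.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $Q'$ is finitely generated by Lemma \ref{lemma:albanese}, and the
conclusions of the theorem hold for the weights of $Q$.

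(1) Let $A_1,\dots,A_s$ be the successive quotients of the lower central series
of $Q'$. They are finitely generated abelian groups, and $A_i$ is a quotient of
the $Q$-module $A_1^{\otimes i}$. Let $Q_0$ consist of the elements of $Q$ that
lie in the kernel of every weight and act trivially on the torsion subgroup of
every $A_i$. Then $Q_0$ has finite index and contains $Q'$. It acts unipotently
on $A_1\otimes\Q$, and hence on each $A_i\otimes\Q$. So each $A_i$ has a finite
$Q_0$-invariant filtration with trivial action on the successive quotients. Since
$Q_0/Q'$ is abelian, $Q_0$ is nilpotent.

(2) We use Malcev's theory of discrete nilpotent groups \cite[Chapter II]{R}. A
finitely generated torsion free nilpotent group is a lattice in a simply
connected nilpotent Lie group, so we may assume $Q$ is discrete in a simply
connected completely solvable group $G$. Then $Q'$ is a discrete subgroup of the
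simply connected nilpotent group $[G,G]$. It is a lattice in its Zariski closure
$N$, which is connected and normalized by $Q$, and
$\Hom(Q',\C)=\Hom_\R(\mathfrak n/[\mathfrak n,\mathfrak n],\C)$. If $Q'\neq1$
this space is nonzero, so $Q$ has a weight $\chi$. Each $\chi(\gamma)$ is an
eigenvalue of $\Ad(\gamma)$, and is therefore a positive real number. As $\chi$
has finite image it is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:solv}]
By Mostow \cite{Mo}, a solvmanifold is a bundle over a torus with nilmanifold
fiber. So it is aspherical and its fundamental group has nilpotent commutator
subgroup. Finitely generated virtually nilpotent groups have polynomial growth,
so (1) follows from Corollary \ref{corollary:quotients}(1). In case (2),
Corollary \ref{corollary:quotients}(2) shows that $\Gamma$ is abelian. As $M$ is
closed and aspherical, $\Gamma\cong\Z^d$. The fiber of $p$ is then a point, so
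$p$ is a diffeomorphism taking $X$ to the constant field $\alpha$. This field is
cohomology free, hence Diophantine.
\end{proof}

The proof of the theorem rests on three lemmas. The first bounds the number of
distinguishable orbit segments. By \eqref{eq:two}, the endpoints of a segment
nearly determine it as a measure; an observation of this kind also underlies
\cite{FP}. What is not determined is the order in which the segment is traversed,
and there are few possibilities for that.

Let $N(T,\epsilon)$ be the largest size of a subset of $M$ in which any two
points are more than $\epsilon$ apart at some time in $[0,T]$.

\begin{lemma}
\label{lemma:count}
For each $\epsilon>0$, we have $\log N(T,\epsilon)=O(\sqrt{T\log T})$ as
$T\to\infty$.
\end{lemma}

\begin{proof}
Choose $r_0\in(0,1)$ and $C_1$ with the following property. For every $z\in M$
and $0<r\leq r_0$, there is a smooth $g:M\to[0,1]$ that equals $1$ on $B(z,r/2)$,
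vanishes outside $B(z,r)$, and has $\|g\|_k\leq C_1r^{-k}$. Given such an $r$,
put
$$\eta=r^{k+1}/(8C_0C_1).$$

Suppose that $T\geq1$, $d(x,y)\leq\eta$ and $d(\phi_Tx,\phi_Ty)\leq\eta$. We
claim that every point $z$ of $\phi_{[0,T]}y$ is at distance less than $r$ from
$\phi_{[0,T]}x$. If not, the function $g$ centered at $z$ vanishes along the
segment through $x$. Its integral along the segment through $y$ is at least
$r/2$, because $|X|\leq1$ and $T>r$. But by \eqref{eq:two} the two integrals
differ by at most $2C_0C_1r^{-k}\eta=r/4$. This proves the claim.

Choose $K>0$ so that $\phi_t$ is $e^{Kt}$-Lipschitz for $t\geq0$. Fix
$\epsilon\leq r_0$ and an integer $m\geq1$, and take $r=\epsilon e^{-KT/m}$.
Partition $M$ into at most $C_2\eta^{-d}$ cells of diameter at most $\eta$. Sort
the points $y\in M$ according to the cells containing $y$ and $\phi_Ty$. This
gives at most $C_2^2\eta^{-2d}$ classes.

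Fix a class and a point $x$ in it. For $y$ in the class and $0\leq j<m$, the
claim provides $s_j(y)\in[0,T]$ with
$$d(\phi_{jT/m}y,\phi_{s_j(y)}x)<r.$$
Label $y$ by the $m$ integers $\lfloor s_j(y)/\epsilon\rfloor$. There are at most
$(1+T/\epsilon)^m$ labels. For $0\leq\tau\leq T/m$, the point
$\phi_{jT/m+\tau}y$ is within $\epsilon$ of $\phi_{s_j(y)+\tau}x$. If $y$ and
$y'$ have the same label, then $\phi_{s_j(y)+\tau}x$ and $\phi_{s_j(y')+\tau}x$
are also within $\epsilon$. So $y$ and $y'$ stay within $3\epsilon$ throughout
$[0,T]$. We conclude that
$$\log N(T,3\epsilon)\leq C(\epsilon)+\frac{2d(k+1)KT}{m}
+m\log(1+T/\epsilon).$$
Now take $m=\lceil\sqrt{T/\log T}\,\rceil$.
\end{proof}

In the second lemma we start from an arbitrary equivariant map and correct it by
integrating its defect along the flow. This way of correcting a map goes back to
Franks \cite{Fr}; we use it for a cocycle with contracting linear part, as in
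\cite{MQ,FW}. The final count is a version of Manning's argument \cite{Man}.

\begin{lemma}
\label{lemma:affine}
Let $\Gamma$ act on $\C$ by affine maps $\rho(\gamma)z=\chi(\gamma)z+c(\gamma)$
with no common fixed point. Then $\ell_\chi(\alpha)=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $X$ by $-X$ if necessary, assume
$\ell_\chi(\alpha)=-\lambda<0$. Lift $p$ to a map $\tilde p:\tilde M\to\R^b$ on
the universal cover, and put $w=\exp(\ell_\chi\circ\tilde p)$. Then $\log w$ is
Lipschitz, and
$$w(\gamma x)=|\chi(\gamma)|\,w(x),\qquad w(\phi_tx)=e^{-\lambda t}w(x).$$

Choose $\beta\in C_c^\infty(\tilde M)$ with $\sum_\gamma\beta(\gamma^{-1}x)=1$,
and let $f(x)=\sum_\gamma\beta(\gamma^{-1}x)c(\gamma)$. This is a smooth map
$\tilde M\to\C$ with $f(\gamma x)=\rho(\gamma)f(x)$. The function $|df|/w$ is
$\Gamma$-invariant, so $|df|\leq Cw$. Hence the integral in
\begin{equation}\tag{$*$}
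h(x)=f(x)+\int_0^\infty(Xf)(\phi_tx)\,dt=\lim_{t\to\infty}f(\phi_tx)
\end{equation}
converges locally uniformly. The map $h$ is continuous, equivariant and constant
on orbits, and $|h-f|\leq Cw/\lambda$. Together with the bound on $df$, this
gives a constant $C_3$ such that
\begin{equation}
\label{eq:osc}
|h(x)-h(y)|\leq C_3\,w(x)\qquad\text{whenever }d(x,y)\leq1.
\end{equation}

Since $\rho$ has no fixed point, $h$ is not constant. Fix $\epsilon$ so that
$2\epsilon$ is less than $1$ and less than the injectivity radius of $M$. By
subdividing a path, we find a path in $\tilde M$ of diameter less than $\epsilon$
at whose endpoints the values of $h$ are some distance $a>0$ apart. Let $W$ be
the maximum of $w$ on this path. For large $T$ put
$$n=\Big\lfloor\frac{a\,e^{\lambda T}}{2C_3W}\Big\rfloor .$$
By the intermediate value theorem there are points $x_0,\dots,x_n$ on the path
with $|h(x_i)-h(x_0)|=ia/n$. For $i\neq j$ we have
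$$|h(\phi_Tx_i)-h(\phi_Tx_j)|=|h(x_i)-h(x_j)|\geq a/n>C_3\,w(\phi_Tx_i).$$
So $d(\phi_Tx_i,\phi_Tx_j)>1$ by \eqref{eq:osc}. At some time in $[0,T]$ the two
orbits are therefore exactly $2\epsilon$ apart in $\tilde M$, and hence also in
$M$. Thus $N(T,\epsilon)\geq n+1$ grows exponentially in $T$, contradicting Lemma
\ref{lemma:count}.
\end{proof}

The third lemma rules out factors that are nonabelian nilflows. That these are
not cohomology free is due to Flaminio and Forni \cite{FF}, and the passage from
an arbitrary flow on a nilmanifold to a nilflow is due to Sandfeldt \cite{S}. We
give a direct argument in the form we need.

\begin{lemma}
\label{lemma:cup}
The map $p^*:H^2(\T^b,\Q)\to H^2(M,\Q)$ is injective.
\end{lemma}

\begin{proof}
Otherwise there is a nontrivial Hermitian line bundle $\mathcal L$ on $\T^b$
whose pullback to $M$ is trivial. Give $\mathcal L$ a unitary connection with
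curvature $i\Omega$, where $\Omega\neq0$ is a constant form and $\Omega/2\pi$ is
integral. Let $s$ be a smooth unit section of $p^*\mathcal L$. Then
$\nabla_Xs=igs$ for a real function $g=Xu+a$, with $a$ constant. Replacing $s$ by
$e^{-iu}s$, we get $\nabla_Xs=ias$.

For a section $\psi$ of $\mathcal L$, define a function $J\psi$ on $M$ by
$p^*\psi=(J\psi)s$. Since $p_*\mu$ is Haar measure, $J$ is an isometry from
$L^2(\T^b,\mathcal L)$ into $L^2(M,\mu)$. On smooth sections it satisfies
$XJ=J(\nabla_\alpha-ia)$. So the unitary group $U_t=e^{-iat}\exp(t\nabla_\alpha)$,
defined by parallel transport, satisfies
$$JU_t\psi=(J\psi)\circ\phi_t.$$
The kernel of $\Omega$ is a proper rational subspace, so there is $v\in\R^b$ with
$\Omega(\alpha,v)=1$. Put $V_\tau=\exp(\tau\nabla_v)$. From
$[\nabla_\alpha,\nabla_v]=i$ we get
$$U_tV_\tau=e^{it\tau}V_\tau U_t.$$
If $\psi\neq0$ were fixed by every $U_t$, the vectors $V_\tau\psi$ would be an
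uncountable orthogonal family, which is impossible. By the mean ergodic theorem,
the averages $\frac1T\int_0^TU_t\psi\,dt$ therefore tend to zero for every
$\psi$. It follows that $\mu(J\psi)=0$.

Now fix a nonzero smooth section $\psi$ and a number $R>0$. The functions
$JV_\tau\psi$ with $|\tau|\leq R$ have mean zero and are bounded in $C^k$. By
\eqref{eq:one} there is a constant $C_R$ such that
$$\Big\|\int_0^Te^{it\tau}U_t\psi\,dt\Big\|_{L^2}
=\Big\|\int_0^TU_tV_\tau\psi\,dt\Big\|_{L^2}\leq C_R$$
for all $T>0$ and $|\tau|\leq R$. Let $\nu$ be the spectral measure of $\psi$, so
that $\langle U_t\psi,\psi\rangle=\int e^{it\xi}\,d\nu(\xi)$. When
$|\xi+\tau|\leq1/T$ we have $|\int_0^Te^{it(\xi+\tau)}\,dt|\geq T/2$. Thus every
interval of radius $1/T$ centered in $[-R,R]$ has $\nu$-measure at most
$4C_R^2/T^2$. Covering $[-R,R]$ by $O(T)$ such intervals and letting
$T\to\infty$ gives $\nu([-R,R])=0$. As $R$ is arbitrary, $\nu=0$, which
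contradicts $\psi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $H=\Gamma/\Gamma'$. With complex coefficients there is an exact sequence
$$0\to H^1(H)\to H^1(\Gamma)\to H^1(\Gamma')^\Gamma\to H^2(H)\to H^2(\Gamma).$$
The map $H^1(H)\to H^1(\Gamma)$ is an isomorphism. We have $H^2(H)=H^2(\T^b)$,
and $p^*$ factors through the last map, which is therefore injective by Lemma
\ref{lemma:cup}. So $H^1(\Gamma')^\Gamma=0$. This says that the trivial character
is not a weight.

Next we show that $\ell_\chi(\alpha)=0$ for every weight $\chi$. Let
$c:\Gamma'\to\C$ be as in the definition, and choose $\gamma_0$ with
$\chi(\gamma_0)\neq1$. Writing
$[\gamma_0,\gamma]=\gamma_0\gamma\gamma_0^{-1}\gamma^{-1}$, put
$$\tilde c(\gamma)=\frac{c([\gamma_0,\gamma])}{\chi(\gamma_0)-1}.$$
Then $\tilde c=c$ on $\Gamma'$. The identity
$[\gamma_0,\gamma\delta]=[\gamma_0,\gamma]\,\gamma[\gamma_0,\delta]\gamma^{-1}$
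gives $\tilde c(\gamma\delta)=\tilde c(\gamma)+\chi(\gamma)\tilde c(\delta)$. So
$\rho(\gamma)z=\chi(\gamma)z+\tilde c(\gamma)$ is an action of $\Gamma$. It has
no fixed point, since some element of $\Gamma'$ acts by a nonzero translation.
Lemma \ref{lemma:affine} gives $\ell_\chi(\alpha)=0$.

Finally, $c(\Gamma')$ is a nonzero finitely generated subgroup of $\C$, and it is
preserved by multiplication by $\chi(\Gamma)$. Hence the ring $\Z[\chi(\Gamma)]$
is a finitely generated abelian group. Its field of fractions $E$ is a number
field, in which the $\chi(\gamma)$ are units. The $\Q$-span of $c(\Gamma')$ is a
vector space over $E$. Composing $c$ with a nonzero $E$-linear functional on this
space, and then with an embedding $\sigma:E\to\C$, shows that $\sigma\chi$ is
also a weight. So $\ell_{\sigma\chi}(\alpha)=0$ for every $\sigma$, and $\chi$
has finite image by Lemma \ref{lemma:units}.
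\end{proof}

\section{{\bf Examples}}
\label{section:examples}

Here are two manifolds covered by Corollary \ref{corollary:solv}. Let $E$ be a
totally real cubic field, $\mathcal O$ its ring of integers, and $U\cong\Z^2$ its
group of totally positive units. Then $\mathcal O\rtimes U$ is a lattice in a
completely solvable group $\R^3\rtimes\R^2$. The quotient is a $\T^3$ bundle over
$\T^2$ with $b_1=2$, so Lemma \ref{lemma:albanese} gives no obstruction. The
weights are the three embeddings of $U$ in $\R^\times$. They have infinite image,
so there is no cohomology free field.

For the second, let $A$ be the companion matrix of the Salem polynomial
$x^4-x^3-x^2-x+1$, and take the mapping torus of $1\oplus A$ on $\T^5$. All
Lefschetz numbers of this map vanish. It also has no hyperbolic toral factor, so
Franks' theorem gives no map to a hyperbolic automorphism. Formula $(*)$ needs
only one eigenvalue off the unit circle, and again there is no cohomology free
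field. By Corollary \ref{corollary:quotients}, the same is true of any closed
manifold whose fundamental group surjects onto that of either example.

A diffeomorphism $f$ is cohomology free if every smooth function has the form
$u\circ f-u+c$ with $u$ smooth. Such diffeomorphisms of tori of dimension at most
four are treated in \cite{LdS,dSU}, and a classification for all tori is
announced in the preprint \cite{dS}. We do not use these results.

\begin{corollary}
Let $f$ be a cohomology free diffeomorphism of a closed manifold $N$ homotopy
equivalent to a nilmanifold. Then the eigenvalues of $f$ on $H^1(N,\C)$ are roots
of unity. If they all equal $1$, then $f$ is smoothly conjugate to a Diophantine
translation of a torus.
\end{corollary}

\begin{proof}
Let $M$ be the quotient of $N\times\R$ by $(x,t+1)\sim(fx,t)$, and let
$X=\partial_t$. Given $g\in C^\infty(M)$, write
$\int_0^1g(x,t)\,dt=v(fx)-v(x)+c$. The function
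$u(x,t)=v(x)+\int_0^t(g(x,s)-c)\,ds$ descends to $M$ and solves $Xu=g-c$. So $X$
is cohomology free.

The group $\Gamma=\pi_1(N)\rtimes\Z$ has nilpotent commutator subgroup, so it is
virtually nilpotent. This gives the first assertion. If $f$ is unipotent on
$H^1(N,\C)$, then $\Gamma$ is torsion free and nilpotent, hence abelian, and $p$
is a diffeomorphism. We may take $\eta_1=dt$ in the construction of $p$. Then $p$
maps $N\times\{0\}$ onto a coset of a subtorus, and conjugates $f$ to a
translation. A cohomology free translation is Diophantine.
\end{proof}

At the cost of using Pesin's entropy formula, the finiteness of weights has an
analogue in every degree.

\begin{proposition}
Let $F$ be the fiber of $p:M\to\T^b$. Every eigenvalue of the monodromy action of
$\Z^b$ on $H^*(F,\C)$ is a root of unity.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:count} the flow has zero entropy. Pesin's formula \cite{P}
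says that the entropy of the smooth measure $\mu$ is the integral of the sum of
the positive Lyapunov exponents. So neither $X$ nor $-X$ has a positive exponent.
Subadditivity and unique ergodicity then give
$\sup_x\|D_x\phi_t\|=O(e^{\epsilon|t|})$ for every $\epsilon>0$.

Let $\hat M\to M$ be the $\Z^b$ cover defined by $p$, which is homotopy
equivalent to $F$. Let $\omega$ be a closed $q$-form on $\hat M$ whose class is a
joint eigenvector of $\Z^b$ with character $\chi$. Choose a smooth cycle $z$ with
$\int_z\omega\neq0$, and choose $n_t\in\Z^b$ within bounded distance of
$t\alpha$. The translate of $\phi_tz$ by $-n_t$ stays in a fixed compact set and
has volume $O(e^{q\epsilon|t|})$. The integral of $\omega$ over it is
$\chi(n_t)^{-1}\int_z\omega$. Letting $t\to\pm\infty$ and then $\epsilon\to0$
gives $\ell_\chi(\alpha)=0$. The monodromy preserves the integral lattice, so
$\chi$ takes values in the units of a number field and all its Galois conjugates
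occur as well. Now apply Lemma \ref{lemma:units}.
\end{proof}

We end with what the theorem does not cover. Let $\Z^b$ act on $\T^2$ through a
surjection to $\{\pm I\}$, and form the flat manifold $(\R^b\times\T^2)/\Z^b$. It
is a solvmanifold whose only weight is a sign character, so Theorem
\ref{theorem:main} says nothing about it. Minimality alone cannot exclude such
weights: in dimension at most four, every quasi-unipotent matrix in $GL_n(\Z)$
with eigenvalue $1$ is the linear part of a minimal diffeomorphism of $\T^n$
\cite{dSU}. What is missing is an answer to the following question, which already
arises for nonorientable three-manifolds (compare \cite{Mat}).

\begin{question}
Is the lift of a cohomology free vector field to a connected finite cover again
cohomology free?
\end{question}

\begin{corollary}
Let $M$ be a closed aspherical manifold with virtually polycyclic fundamental
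group. Suppose that $X$ and its lifts to all connected finite covers are
cohomology free. Then $X$ is smoothly conjugate to a constant Diophantine field
on a torus.
\end{corollary}

\begin{proof}
By Malcev's theorem on polycyclic groups, some finite index subgroup of $\Gamma$
has nilpotent commutator subgroup. Corollary \ref{corollary:quotients}(1), on the
corresponding cover, shows that $\Gamma$ is virtually nilpotent. Let $M_0$ be a
finite regular cover with nilpotent fundamental group. This group is torsion
free, so by Corollary \ref{corollary:solv}(2) we may identify $M_0$ with a torus
on which the flow is linear and minimal. A homeomorphism $g$ commuting with this
flow is a translation, because $g(x)-x$ is an invariant function. So the deck
group consists of translations. Hence $M$ is a torus and $X$ is constant, and
therefore Diophantine.
\end{proof}

\begin{thebibliography}{dSU}

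\bibitem[CC]{CC} W.~Chen and M.~Y.~Chi, Hypoelliptic vector fields and almost
periodic motions on the torus $T^n$, \emph{Comm. Partial Differential Equations}
25 (2000).

\bibitem[dS]{dS} N.~M.~dos Santos, Cohomology-free diffeomorphisms on tori,
arXiv:1403.2074.

\bibitem[dSU]{dSU} N.~M.~dos Santos and R.~Urz\'ua-Luz, Minimal homeomorphisms on
low-dimensional tori, \emph{Ergodic Theory Dynam. Systems} 29 (2009).

\bibitem[FW]{FW} D.~Fisher and K.~Whyte, Continuous quotients for lattice actions
on compact spaces, \emph{Geom. Dedicata} 87 (2001).

\bibitem[FF]{FF} L.~Flaminio and G.~Forni, On the cohomological equation for
nilflows, \emph{J. Mod. Dyn.} 1 (2007).

\bibitem[FFR]{FFR} L.~Flaminio, G.~Forni and F.~Rodriguez Hertz, Invariant
distributions for homogeneous flows and affine transformations, \emph{J. Mod.
Dyn.} 10 (2016).

\bibitem[FP]{FP} L.~Flaminio and M.~Paternain, Linearization of cohomology-free
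vector fields, \emph{Discrete Contin. Dyn. Syst.} 29 (2011).

\bibitem[Fo]{Fo} G.~Forni, On the Greenfield--Wallach and Katok conjectures in
dimension three, \emph{Contemp. Math.} 469 (2008).

\bibitem[Fr]{Fr} J.~Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure
Math.} 14 (1970).

\bibitem[GW]{GW} S.~Greenfield and N.~Wallach, Globally hypoelliptic vector
fields, \emph{Topology} 12 (1973).

\bibitem[Ka]{Ka} A.~Katok, Cocycles, cohomology and combinatorial constructions
in ergodic theory (with E.~A.~Robinson, Jr.), \emph{Proc. Sympos. Pure Math.} 69
(2001).

\bibitem[Ko]{Ko} A.~Kocsard, Cohomologically rigid vector fields: the Katok
conjecture in dimension 3, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
26 (2009).

\bibitem[LdS]{LdS} R.~U.~Luz and N.~M.~dos Santos, Cohomology-free
diffeomorphisms of low-dimension tori, \emph{Ergodic Theory Dynam. Systems} 18
(1998).

\bibitem[Man]{Man} A.~Manning, Topological entropy and the first homology group,
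\emph{Lecture Notes in Math.} 468 (1975).

\bibitem[MQ]{MQ} G.~Margulis and N.~Qian, Rigidity of weakly hyperbolic actions
of higher real rank semisimple Lie groups and their lattices, \emph{Ergodic
Theory Dynam. Systems} 21 (2001).

\bibitem[Mat]{Mat} S.~Matsumoto, The parameter rigid flows on orientable
3-manifolds, \emph{Contemp. Math.} 498 (2009).

\bibitem[Mo]{Mo} G.~D.~Mostow, Factor spaces of solvable groups, \emph{Ann. of
Math.} 60 (1954).

\bibitem[P]{P} Ya.~B.~Pesin, Characteristic Lyapunov exponents and smooth ergodic
theory, \emph{Russian Math. Surveys} 32 (1977).

\bibitem[R]{R} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups},
Springer, 1972.

\bibitem[RH]{RH} F.~Rodriguez Hertz and J.~Rodriguez Hertz, Cohomology free
systems and the first Betti number, \emph{Discrete Contin. Dyn. Syst.} 15 (2006).

\bibitem[S]{S} S.~Sandfeldt, Classification of abelian actions with globally
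hypoelliptic orbitwise laplacian I: The Greenfield--Wallach conjecture on
nilmanifolds, arXiv:2409.15646.

\end{thebibliography}

\end{document}
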